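\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{Relative Thom spectra via cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{fact}[rem]{Fact}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}[rem]{Theorem}
\newtheorem{lem}[rem]{Lemma}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{cor}[rem]{Corollary}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LMod}{\mathit{LMod}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\MU}{M\mathrm{U}}
\newcommand{\MO}{M\mathrm{O}}
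\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\maketitle

\begin{abstract}
Given a fiber sequence $Y\to X\to B$ of connected $\E_n$-spaces, a theorem of Beardsley presents an $\E_n$ Thom spectrum on $X$ as the Thom spectrum of an $\E_{n-1}$-map $B\to BGL_1(A)$, where $A$ is the Thom spectrum on $Y$. We give a short proof, which yields an equivalence of $\E_{n-1}$-$A$-algebras. It rests on two statements about spaces: $B$ is the space of cosets of $Y$ in $X$, and $X$ is the colimit of these cosets. The method also applies to $\E_n$-maps $Y\to X$ which are not fiber inclusions, such as those defining Ravenel's filtration of $\MU$.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Beardsley's paper \cite{bea} on Thom spectra over other Thom spectra. The most familiar consequences of that theorem are equivalences such as
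\begin{itemize}
\item $\MU\wedge_{M\SU}\MU\simeq \MU\wedge\sph[\mathbb{C}P^\infty]$,
\item $M\Spin\wedge_{M\String}M\Spin\simeq M\Spin\wedge\sph[K(\ints,4)]$.
\end{itemize}

We work with quasicategories, following \cite{htt} and \cite{ha}, so fibers, colimits and tensor products are always the homotopy invariant ones. A monoidal functor is strong monoidal unless we call it lax. The proof takes two things from higher algebra: the construction which makes a Thom spectrum into a ring, and the construction which makes the modules over an $\E_n$-algebra into an $\E_{n-1}$-monoidal quasicategory. Both are needed just to state the theorem. We recall them as Facts \ref{slice} and \ref{modules}.

Following \cite{abghr}, the Thom spectrum $Mf$ of a map $f\colon X\to BGL_1(R)$ is the colimit of $f$ in left $R$-modules. When $X$ is a group, there is a natural way to compute such a colimit in two stages. A discrete group is the disjoint union of the cosets $Yx$ of any subgroup $Y$. Each coset is a free $Y$-set on one generator, and if $Y$ is the kernel of a surjection $X\to B$ then the cosets are indexed by $B$. Once these statements are proved for $\E_n$-spaces, passing to Thom spectra turns each coset into a free module of rank one, and we obtain the following (Theorem \ref{mainthm} below).

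\begin{thm*}
Let $n>1$, let $Y\overset{i}\to X\to B$ be a fiber sequence of connected $\E_n$-spaces, and let $f\colon X\to BGL_1(R)$ be an $\E_n$-map. Then $Mf$ is equivalent, as an $\E_{n-1}$-$M(f\circ i)$-algebra, to the Thom spectrum of an $\E_{n-1}$-map $B\to BGL_1(M(f\circ i))$.
\end{thm*}

The equivalences listed above are instances of the resulting Thom isomorphism:

\begin{cor*}
In this situation $Mf\wedge_{M(f\circ i)}Mf\simeq Mf\wedge\sph[B]$.
\end{cor*}

The proof in \cite{bea}, amended in \cite{errata}, forms the operadic left Kan extension of $f$ along $X\to B$, computes its values, and factors it through $BGL_1(M(f\circ i))$. It then composes two operadic Kan extensions, which requires a flat family of $\infty$-operads over $\Delta^2$. The factorization is delicate, because the Kan extension takes the unit of $B$ to $M(f\circ i)$ rather than to $R$ and so is only lax monoidal. Devalapurkar states a version of the theorem as Proposition 2.1.6 of \cite{dev}. He observes that the reason for it is that a total space is the colimit of its fibers, and he writes out this argument for a variant without multiplicative structure.

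Lemma \ref{union} below is a form of that observation, and two other ingredients also have precedents. Decomposing $X$ before applying the monoidal Thom spectrum functor of \cite{lms} and \cite{abg} is the method of the bar construction arguments in Corollary 2 of \cite{bea} and Section 5 of \cite{klang}. Recognizing $B$ as the component of the unit in a module category is suggested by Proposition 8 and Remark 9 of \cite{bea}. What appears to be new is the choice of module category, namely $Y$-modules in spaces over $X$. With this choice the required map is a composite of strong monoidal functors, and the two statements left to check are about underlying spaces. There is no Kan extension along $X\to B$ to construct, compute, factor or compose.

Section \ref{its} contains the proof, with its two lemmas placed in Section \ref{lemmas}. Section \ref{exs} gives examples, and a variant in which $B$ need not be an $\E_n$-space.

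We write $\T$ for the quasicategory of spaces, $\Sp$ for that of spectra, and $\sph[B]$ for $\Sigma^\infty_+B$. Mapping spaces in $\T_{/X}$ are written $\Map_{/X}$, and $\ast\in\T_{/X}$ denotes the base point. Thus $\Map_{/X}(\ast,Z)$ is the fiber of $Z\to X$. A monoidal quasicategory is \emph{presentably} monoidal if it is presentable and its product preserves colimits in each variable. For a ring spectrum $A$, the space $BGL_1(A)$ is the subcategory of $\LMod_A=\LMod_A(\Sp)$ consisting of the modules equivalent to $A$ and the equivalences between them. Throughout, $1<n\le\infty$, with $\infty-1=\infty$, and $R$ is an $\E_{n+1}$-ring, so that $BGL_1(R)$ is an $\E_n$-space. A fiber sequence of $\E_n$-spaces is a pullback square
\begin{equation}\label{square}
\vcenter{\xymatrix{
Y\ar[r]\ar[d]_i & \ast\ar[d]\\
X\ar[r]^q & B
}}
\end{equation}
in the quasicategory of $\E_n$-spaces. The reduced Kan complexes of \cite{bea} are in particular connected.

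\section{Intermediate Thom Spectra}\label{its}

We prove Theorem 1 of \cite{bea} in the following form, which specifies the structure preserved by the equivalence.

\begin{thm}\label{mainthm}
Let $Y\overset{i}\to X\overset{q}\to B$ be a fiber sequence of connected $\E_n$-spaces, let $f\colon X\to BGL_1(R)$ be an $\E_n$-map, and put $A=M(f\circ i)$. Then there are an $\E_{n-1}$-map $g\colon B\to BGL_1(A)$ and an equivalence of $\E_{n-1}$-$A$-algebras $Mg\simeq Mf$. Here $Mf$ is an $A$-algebra through the $\E_n$-map $A\to Mf$ induced by $i$.
\end{thm}

\begin{cor}\label{thomiso}
In the situation of Theorem \ref{mainthm}, there is an equivalence of $\E_{n-1}$-$Mf$-algebras $Mf\wedge_A Mf\simeq Mf\wedge\sph[B]$.
\end{cor}

\begin{proof}
Let $A\to E$ be a map of $\E_n$-rings. Since $B$ is grouplike, any map of $\E_{n-1}$-$A$-algebras $Mg\to E$ gives a Thom isomorphism of $\E_{n-1}$-$E$-algebras $E\wedge_AMg\simeq E\wedge\sph[B]$ (Lemma 3.15 and Proposition 3.16 of \cite{acb}). Apply this to the equivalence $Mg\simeq Mf$.
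\end{proof}

Here are the two standard constructions used in the proof of the theorem.

\begin{fact}[Spaces over an $\E_k$-space]\label{slice}
Let $X$ be an $\E_k$-space, $k\geq 1$. Then $\T_{/X}\simeq\Fun(X,\T)$ is presentably $\E_k$-monoidal, with unit $\ast$ and product $U\times V\to X\times X\to X$. Its $\E_k$-algebras are the $\E_k$-spaces over $X$. The functor $x\mapsto(\{x\}\to X)$ identifies $X$ with a full $\E_k$-monoidal subcategory of $\T_{/X}$. Composition with an $\E_k$-map $q\colon X\to B$ is a colimit preserving $\E_k$-monoidal functor $q_!\colon\T_{/X}\to\T_{/B}$.

If $\cC$ is presentably $\E_k$-monoidal, every $\E_k$-monoidal functor $h\colon X\to\cC$ extends uniquely to a colimit preserving $\E_k$-monoidal functor
\[
\hat h\colon\T_{/X}\to\cC,\qquad (u\colon U\to X)\mapsto\colim(h\circ u).
\]
In particular $\colim h=\hat h(X)$ is an $\E_k$-algebra, and this defines the ring structure on a Thom spectrum. By uniqueness of the extension, a colimit preserving $\E_k$-monoidal functor $F\colon\cC\to\cC'$ satisfies $F(\colim h)\simeq\colim(F\circ h)$ as $\E_k$-algebras.

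See Proposition 4.8.1.10 of \cite{ha}, and Theorem 1.6 and Corollary 8.1 of \cite{abg}. The monoidal structures on $\T_{/X}$ and $\Fun(X,\T)$ are compared in detail in \cite{ramzi}.
\end{fact}

\begin{fact}[Modules over an $\E_n$-algebra]\label{modules}
Let $A$ be an $\E_n$-algebra in a presentably $\E_n$-monoidal quasicategory $\cC$. Then $\LMod_A(\cC)$ is presentably $\E_{n-1}$-monoidal with unit $A$, and its limits and colimits are computed in $\cC$. If $A$ is the unit of $\cC$, then $\LMod_A(\cC)\simeq\cC$. The construction is functorial in the pair $(\cC,A)$: a colimit preserving $\E_n$-monoidal functor $F\colon\cC\to\cC'$ and a map of $\E_n$-algebras $FA\to A'$ induce a colimit preserving $\E_{n-1}$-monoidal functor
\[
\LMod_A(\cC)\to\LMod_{A'}(\cC'),\qquad Z\mapsto A'\otimes_{FA}FZ.
\]
This comes from applying the symmetric monoidal functor $(\cC,A)\mapsto\LMod_A(\cC)$ of Theorem 4.8.5.16 of \cite{ha} to $\E_{n-1}$-algebras, using Dunn additivity (Theorem 5.1.2.2 of \cite{ha}). For limits and colimits see Section 4.2.3 of \cite{ha}.
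\end{fact}

We follow the usual conventions in using Fact \ref{modules}. An $\E_n$-map $A\to E$ makes $E$ an $\E_{n-1}$-algebra in $\LMod_A(\cC)$, since restriction of scalars is right adjoint to a monoidal functor and hence lax monoidal (Corollary 7.3.2.7 of \cite{ha}). As $F$ commutes with restriction of scalars, it takes this algebra to the one defined by $FA\to FE$. Also, for an $\E_n$-$R$-algebra $A$ we identify $\LMod_A$ with $\LMod_A(\LMod_R)$, through the $\E_{n-1}$-monoidal functor induced by $R\wedge-\colon\Sp\to\LMod_R$ and $R\wedge A\to A$. This functor is an equivalence because it matches the compact generators $A$ and their endomorphisms.

\begin{proof}[Proof of Theorem \ref{mainthm}]
The map $i$ makes $Y$ an $\E_n$-algebra in $\T_{/X}$. Put
\[
\cD=\LMod_Y(\T_{/X}).
\]
Call an object of $\cD$ a \emph{coset} if it is equivalent to the unit $Y$. (Since $X$ is connected, every translate $Y\otimes\{x\}$ is a coset.) The cosets span an essentially small full $\E_{n-1}$-monoidal subcategory $j\colon L\hookrightarrow\cD$.

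The square \eqref{square} is a map of $\E_n$-algebras $\epsilon\colon q_!Y\to\ast$ in $\T_{/B}$, and the Thom spectrum functor $\hat f\colon\T_{/X}\to\LMod_R$ takes $Y$ to $A$. So Fact \ref{modules} provides colimit preserving $\E_{n-1}$-monoidal functors
\[
\T_{/B}\xleftarrow{\ Q\ }\cD\xrightarrow{\ T\ }\LMod_A,
\qquad QZ=\ast\otimes_{q_!Y}q_!Z,\qquad TZ=\hat f(Z).
\]
By Lemma \ref{index}, $Q$ restricts to an equivalence $L\simeq B$, which is $\E_{n-1}$-monoidal because $Q$ is. In particular $L$ is a connected Kan complex. As $TY=A$, the functor $T\circ j$ therefore lands in $BGL_1(A)$, and we define $g$ to be the $\E_{n-1}$-map
\[
g\colon B\simeq L\xrightarrow{\ T\circ j\ }BGL_1(A).
\]

By Lemma \ref{union}, the $\E_{n-1}$-algebras $\colim j$ and $X$ are both terminal as objects of $\cD$. They are then both terminal as algebras (Section 3.2.2 of \cite{ha}), and hence equivalent as algebras. Fact \ref{slice} now gives equivalences of $\E_{n-1}$-$A$-algebras
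\[
Mg\simeq\colim(T\circ j)\simeq T(\colim j)\simeq TX=Mf.\qedhere
\]
\end{proof}

\subsection{The Lemmas}\label{lemmas}

Both lemmas follow from the fact that $Y$ is the free $Y$-module on $\ast$. That is, for every $Z\in\cD$, composition with the unit map $e\colon\ast\to Y$ is an equivalence
\begin{equation}\label{free}
\Map_{\cD}(Y,Z)\simeq\Map_{/X}(\ast,Z)=\fib(Z\to X).
\end{equation}

\begin{lem}[$B$ is the space of cosets]\label{index}
The functor $Q$ restricts to an equivalence from $L$ to $B\subset\T_{/B}$.
\end{lem}

\begin{proof}
Since $B$ is connected, it is the full subcategory of $\T_{/B}$ on the objects equivalent to $\ast=QY$. So $Q$ restricts to an essentially surjective functor $L\to B$, and it remains to show that
\[
Q\colon\Map_\cD(Y,Y)\to\Map_{/B}(\ast,\ast)
\]
is an equivalence. Extension of scalars comes with a natural map $q_!Z\to QZ$, which is $\epsilon$ when $Z=Y$. Since $\epsilon$ preserves units, we have, naturally in $\varphi\in\Map_\cD(Y,Y)$,
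\[
Q\varphi\simeq Q\varphi\circ\epsilon\circ q_!e\simeq\epsilon\circ q_!(\varphi\circ e).
\]
Under \eqref{free} the map in question is therefore $y\mapsto\epsilon\circ q_!y$. This is the map $\fib(Y\to X)\to\fib(\ast\to B)$ between the vertical fibers of \eqref{square}, which is an equivalence because the square is a pullback.
\end{proof}

\begin{lem}[$X$ is the colimit of the cosets]\label{union}
The map from $\colim j$ to the terminal object $X$ of $\cD$ is an equivalence.
\end{lem}

\begin{proof}
As $X$ is connected, it suffices to show that the fiber over the base point is contractible. Colimits in $\cD$ are computed in $\T_{/X}\simeq\Fun(X,\T)$, and so are computed fiberwise. By \eqref{free} and the fullness of $L$, the fiber is
\[
\colim_{Z\in L}\,\fib(Z\to X)\simeq\colim_{Z\in L}\,\Map_L(Y,Z).
\]
This is the homotopy type of $L_{Y/}$ (Corollary 3.3.4.6 of \cite{htt}), which has an initial object and so is contractible.
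\end{proof}

\begin{rem}
The map $\Omega g\colon\Omega B\to GL_1(A)$ can be read off from \eqref{free}. A point of $\Omega B\simeq\fib(i)$ is a map $\ast\to Y$ over $X$, and $\Omega g$ sends it to the induced map of Thom spectra $R\to A$.
\end{rem}

\section{Examples}\label{exs}

The following fiber sequences of infinite loop spaces are among those considered in Section 3 of \cite{bea}. In each case $f$ is the composite $X\to B\mathrm{O}\to BGL_1(\sph)$.
\begin{enumerate}
\item $B\SU\to B\mathrm{U}\to\mathbb{C}P^\infty$.
\item $B\SO\to B\mathrm{O}\to\mathbb{R}P^\infty$.
\item $B\Spin\to B\SO\to K(\ints/2,2)$.
\item $B\String\to B\Spin\to K(\ints,4)$.
\end{enumerate}
Corollary \ref{thomiso}, with $n=\infty$, recovers the corresponding equivalences of $\E_\infty$-rings:
\begin{enumerate}
\item $\MU\wedge_{M\SU}\MU\simeq\MU\wedge\sph[\mathbb{C}P^\infty]$.
\item $\MO\wedge_{M\SO}\MO\simeq\MO\wedge\sph[\mathbb{R}P^\infty]$.
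\item $M\SO\wedge_{M\Spin}M\SO\simeq M\SO\wedge\sph[K(\ints/2,2)]$.
\item $M\Spin\wedge_{M\String}M\Spin\simeq M\Spin\wedge\sph[K(\ints,4)]$.
\end{enumerate}

\subsection{Ravenel's Filtration of \texorpdfstring{$\MU$}{MU}}

A subgroup has cosets whether or not it is normal, and in the same way our argument does not need $i$ to be the fiber of an $\E_n$-map. Any $\E_n$-map $Y\to X$ is a map of monoids in $\E_{n-1}$-spaces, so the bar construction $Y\backslash X=|\mathrm{Bar}_\bullet(\ast,Y,X)|$ is an $\E_{n-1}$-space. It can take the place of $B$.

\begin{prop}\label{nonnormal}
Let $i\colon Y\to X$ be a map of connected $\E_n$-spaces, let $f\colon X\to BGL_1(R)$ be an $\E_n$-map, and put $A=M(f\circ i)$. Then $Mf$ is equivalent, as an $\E_{n-1}$-$A$-algebra, to the Thom spectrum of an $\E_{n-1}$-map $Y\backslash X\to BGL_1(A)$.
\end{prop}

\begin{proof}
Neither Lemma \ref{union} nor the definitions of $\cD$, $L$ and $T$ involve $B$. So we need only replace Lemma \ref{index} by an $\E_{n-1}$-monoidal equivalence $L\simeq Y\backslash X$. By \eqref{free}, every endomorphism of $Y$ in $\cD$ is right multiplication by a point of $Y$. This is an equivalence since $Y$ is connected, so $L$ is a Kan complex.

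Apply Fact \ref{modules} to the forgetful functor $\T_{/X}\to\T$ and the map $Y\to\ast$. We get a colimit preserving $\E_{n-1}$-monoidal functor $P\colon\cD\to\T$ with $PZ=\ast\otimes_YZ$. The values of $P\circ j$ are contractible, so its colimit is the $\E_{n-1}$-space $L$. By Lemma \ref{union},
\[
L\simeq\colim(P\circ j)\simeq P(\colim j)\simeq\ast\otimes_YX
\]
as $\E_{n-1}$-spaces. Finally, $\E_{n-1}$-algebras in $\LMod_Y(\T)$ are the same as left $Y$-modules in $\E_{n-1}$-spaces. On these, both $\ast\otimes_Y-$ and $|\mathrm{Bar}_\bullet(\ast,Y,-)|$ are left adjoint to restriction along $Y\to\ast$. Hence $\ast\otimes_YX\simeq Y\backslash X$ as $\E_{n-1}$-spaces.
\end{proof}

For $m\geq1$, Ravenel's spectrum $X(m)$ is the Thom spectrum of the $\E_2$-map $\Omega\SU(m)\to\Omega\SU\simeq B\mathrm{U}\to BGL_1(\sph)$. The next statement underlies the construction of $\MU$ in Section 3.1 of \cite{bea}.

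\begin{cor}
As an $\E_1$-$X(m)$-algebra, $X(m+1)$ is the Thom spectrum of an $\E_1$-map $\Omega S^{2m+1}\to BGL_1(X(m))$.
\end{cor}

\begin{proof}
Apply Proposition \ref{nonnormal} to $\Omega\SU(m)\to\Omega\SU(m+1)$. The functor $\Omega$ from pointed connected spaces to $\E_1$-spaces preserves products and geometric realizations. So there are equivalences of $\E_1$-spaces
\[
\Omega\SU(m)\backslash\Omega\SU(m+1)\simeq\Omega\bigl(\SU(m)\backslash\SU(m+1)\bigr)\simeq\Omega S^{2m+1}.\qedhere
\]
\end{proof}

\begin{rem}
The extra generality of Proposition \ref{nonnormal} matters here. In \cite{bea} the sequence $\Omega\SU(m)\to\Omega\SU(m+1)\to\Omega S^{2m+1}$ is treated as a fiber sequence of $\E_2$-spaces. However, the loop multiplication on $\Omega S^{2m+1}$ extends to an $\E_2$-structure only if $S^{2m+1}$ is a loop space, and for $m\neq1,3$ this sphere is not even an $H$-space \cite{adams}.
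\end{rem}

\end{document}
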